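\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{{\sf F}}
\newcommand{\Q}{{\sf Q}}
\newcommand{\HH}{{\rm H}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Twisted differential operators in positive characteristic]{Cohomology of twisted differential operators on incidence varieties and quadrics in positive characteristic}
\author{Claude}
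\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a point--hyperplane incidence variety or a smooth quadric over an algebraically closed field of characteristic $p>0$. For every $p$, every line bundle $\Ll$ and every $e\geq 1$ we find all degrees $i$ with $\HH^i(X,\End(\F^e_*\Ll))\neq 0$. For $e=1$ there is no higher cohomology, which extends Samokhin's vanishing theorem to all line bundles. We also determine which of the bundles $\F^e_*\Ll$ on an incidence variety are tilting. Passing to the limit over $e$, we find all $p$-adic weights $\lambda$ for which the sheaf $\D_\lambda$ of twisted differential operators is acyclic, and all those for which $X$ is $\D_\lambda$-affine.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. The differential operators acting on a line bundle $\Ll$ over a smooth variety $X$ form the union of the sheaves $\End_{\Oo_X^{p^e}}(\Ll)$, $e\geq 1$. The cohomology of the $e$-th sheaf is $\Ext^\bullet(\F^e_*\Ll,\F^e_*\Ll)$, where $\F$ is the Frobenius morphism. For $\Ll=\Oo_X$, Haastert \cite{Haa} proved that there is no higher cohomology on projective spaces and on ${\bf SL}_3/{\bf B}$. Samokhin \cite{Sam} proved the same for $\Ll=\Oo_X$ and $e=1$ on incidence varieties and, for odd $p$, on quadrics. He conjectured that this holds on every ${\bf G}/{\bf P}$ for large $p$. Counterexamples were found by Kaneda \cite{Kan} and by Raedschelders, \v{S}penko and Van den Bergh \cite{RSV}.

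More has since been learned about the two families of \cite{Sam}. On quadrics, Langer \cite{Lan} and Achinger \cite{Ach} decomposed the bundles $\F^e_*\Ll$. Langer showed that a quadric of odd dimension $d\leq p$ is $\D$-affine. R\k{a}czka \cite{Rac} showed that a quadric of even dimension $d\geq4$ is not $\D$-affine for $p\geq 3$. On the incidence variety of ${\bf SL}_n$, the bundle $\F_*\Oo_X$ was decomposed in \cite{HKR} for $n=3$ and in \cite{Sam2} for $n=4,5$. In this paper we settle the vanishing problem on both families for all $p$, $\Ll$ and $e$, including $e=\infty$.

From now on $X$ is one of the following varieties. In each case ${\rm Pic}\,X=\Z^r$ and $\omega_X=\Oo(-\iota)$.
\begin{itemize}
\item The incidence variety $X_n\subset\Pp^{n-1}\times\Pp^{n-1}$, $n\geq 3$. Here $r=2$ and $\iota=(n-1,n-1)$.
\item The smooth quadric $\Q_d\subset \Pp^{d+1}$, $d\geq 3$. Here $r=1$ and $\iota=d$.
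\end{itemize}
Write $|\lambda|$ for the sum of the coordinates of $\lambda$, and put $\kappa=|\iota|/2$. Rounding and inequalities between vectors are taken coordinatewise. We call the numbers
\[
t_g=\kappa(p-1)-pg,\qquad g\in\Z,
\]
the \emph{walls}. Given $e\geq1$ and $\lambda\in\Z^r$, put $q=p^e$, $q'=p^{e-1}$, and
\[
\nu^+=\lfloor \lambda/q'\rfloor,\qquad \nu^-=\lceil(\lambda+\iota)/q'\rceil-\iota .
\]
Let $\mu_e(\lambda)$ be the number of walls $t$ with $|\nu^-|<t<|\nu^+|$. It depends only on $\lambda$ modulo $q$. On $X_n$, the number $\mu_e(a,b)$ counts the multiples of $p$ in the interval
\begin{equation}\label{eq:interval}
\left[\ \Big\lceil\frac{a+n-1}{q'}\Big\rceil+\Big\lceil\frac{b+n-1}{q'}\Big\rceil-n+2,\quad
\Big\lfloor\frac a{q'}\Big\rfloor+\Big\lfloor\frac b{q'}\Big\rfloor+n-2\ \right].
\end{equation}
We prove the following three theorems, with no restriction on $p$.

\begin{mainthm}\label{th:1}
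For all $e\geq1$ and $\lambda\in\Z^r$,
\[
\HH^i(X,\End(\F^e_*\Oo(\lambda)))\neq0\quad\Longleftrightarrow\quad 0\leq i\leq\mu_e(\lambda).
\]
In particular, $\End(\F_*\Ll)$ has no higher cohomology for any line bundle $\Ll$.
\end{mainthm}

The last assertion holds because $\nu^-=\nu^+$ when $e=1$. The theorems of \cite{Sam} are the case $e=1$, $\lambda=0$.

\begin{mainthm}\label{th:2}
The bundle $\F^e_*\Oo(a,b)$ on $X_n$ is tilting if and only if $\mu_e(a,b)=0$ and $p^e$ divides none of the numbers
\[
a+1,\dots,a+n-2,\qquad b+1,\dots,b+n-2,\qquad a+b+n-1 .
\]
\end{mainthm}

For example, $\F_*\Oo_{X_n}$ is tilting exactly when $p\geq n$; the range obtained in \cite{Sam} is $p>n$.

A $p$-adic weight $\lambda\in\Z_p^r$ defines a sheaf $\D_\lambda$ of twisted differential operators with divided powers (Section \ref{ss:diff}). One calls $X$ \emph{$\D_\lambda$-affine} if every quasicoherent left $\D_\lambda$-module is generated by its global sections and has no higher cohomology.

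\begin{mainthm}\label{th:3}
Let $\lambda\in\Z_p^r$.
\begin{enumerate}
\item $\HH^i(X,\D_\lambda)=0$ for $i\geq2$.
\item $\HH^1(X,\D_\lambda)=0$ if and only if either $|\lambda|+\kappa\notin\Z$, or $X=X_3$ and $\lambda=(a,b)\in\Z^2$ with $(a+1)(b+1)\geq0$.
\item $X$ is $\D_\lambda$-affine if and only if the condition in (2) holds and no coordinate of $\lambda$ is a negative integer.
\end{enumerate}
\end{mainthm}

For instance, ${\bf SL}_3/{\bf B}$ is not $\D_{(a,-a)}$-affine for any $a\in\Z_p\setminus\Z$, although in characteristic zero such a weight is regular and dominant. At $\lambda=0$ the theorem includes the results of Langer and R\k{a}czka quoted above, and it covers $X_4$, which is left open in \cite{Rac}.

The two families can be treated together because the Cox ring of each is a quadric cone. Thus $\F^e_*\Ll$ comes from a sum of free modules and spinor modules, and the problem is to find the degrees in which the latter occur. For quadrics this was done in \cite{Lan} and \cite{Ach}, and Theorem \ref{th:1} for $\Q_d$ can be deduced from those papers. Its new part is the bigraded case $X_n$. We borrow several ideas. Induction on $e$ through line bundle summands is used in \cite{Ach}. Computing with Jordan blocks goes back to Han and Monsky \cite{HM}, and was applied to line bundles on $X_n$ in \cite{KMRR}. Following the spinor extension through successive direct images is the method of \cite{Rac}, where the vanishing in Theorem \ref{th:3}(1) is also noted for even-dimensional quadrics and $\lambda=0$.

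We prove nothing about other homogeneous spaces. Theorem \ref{th:3} suggests a question about them.

\smallskip
{\bf Question}: Is ${\bf G}/{\bf P}$ a $\D_\lambda$-affine variety whenever $\langle\lambda,\alpha^\vee\rangle\notin\Z$ for all roots $\alpha$ outside the Levi subgroup of ${\bf P}$?

\section{Preliminaries}

\subsection{The Frobenius morphism}
Let $S$ be the polynomial ring in $N=2\kappa+2$ variables, $\mm$ the ideal they generate, and $R=S/(f)$, where
\[
f=\sum_{i=1}^n x_iy_i\quad(N=2n),\qquad f=z^2+\sum_{i=1}^n x_iy_i\quad(N=2n+1).
\]
For $X_n$ we set $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$. For $\Q_d$ all variables have degree $1$. Then $R$ is the Cox ring of $X$, and $\omega_R=R(-\iota)$. Modules are $\Z^r$-graded, and $\Hom_R$, $\Ext_R$ denote the parts of degree zero. An element of degree $w$ has \emph{total degree} $|w|$. We write MCM for maximal Cohen--Macaulay.

Since $f$ is defined over $\mathbb F_p$, we may take for $\F$ the $k$-linear map raising each variable to the $p$-th power. Let $\mm^{[q]}$ be the ideal generated by the $q$-th powers of the variables. For a module $M$ define $\Phi^e_\lambda M$ by $(\Phi^e_\lambda M)_w=M_{\lambda+qw}$, with the ring acting through $\F^e$, and put $\Phi_\lambda=\Phi^1_\lambda$. This functor is exact, preserves MCM modules, and induces $\F^e_*(-\otimes\Oo(\lambda))$ on sheaves. One has
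\begin{equation}\label{eq:rules}
\Phi^{e'}_\nu\Phi^e_\lambda=\Phi^{e+e'}_{\lambda+q\nu},\quad
\Phi^e_\lambda(M(w))=\Phi^e_{\lambda+w}M,\quad
\Phi^e_{\lambda+qw}M=(\Phi^e_\lambda M)(w).
\end{equation}
Duality for the finite map $\F^e$ gives
\begin{equation}\label{eq:dual}
(\Phi^e_\lambda R)^\vee=\Phi^e_{(q-1)\iota-\lambda}R .
\end{equation}

\begin{lemma}\label{lem:free}
$R(\nu)$ is a summand of $\Phi^e_\lambda R$ if and only if $0\leq\lambda-q\nu\leq(q-1)\iota$. Moreover, $\Phi_\nu R$ is a summand of $\Phi^e_\lambda R$ whenever $\nu^-\leq\nu\leq\nu^+$.
\end{lemma}

\begin{proof}
For the first claim we may take $\nu=0$. If $R$ is a summand, then $\Phi^e_\lambda R$ and its dual are nonzero in degree $0$, which gives the inequalities. Conversely, let $u$ be the product of the $(q-1)$-st powers of all variables except $x_1,y_1$. It has degree $(q-1)\iota$, so $u=u'u''$ with $\deg u'=\lambda$. The monomials outside $\mm^{[q]}$ form a basis of $S$ over $\F^e(S)\simeq S$. Let ${\rm Tr}\colon S\to S$ be the coefficient of the largest one. Then ${\rm Tr}(f^{q-1}u)=1$, so the map $v\mapsto{\rm Tr}(f^{q-1}u''v)$ descends to a surjection $\Phi^e_\lambda R\to R$.

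By the first claim, $R(\nu)$ is a summand of $\Phi^{e-1}_\lambda R$ for $\nu^-\leq\nu\leq\nu^+$. Applying $\Phi_0$ gives the second.
\end{proof}

\subsection{Spinor modules}
Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n$. On $S\otimes\Lambda$ consider the operators $D_i=x_i\,\partial/\partial\xi_i+y_i\,\xi_i$. For odd $N$ add the operator $D_0$, acting on $S\otimes \Lambda^j$ as $(-1)^jz$. These operators anticommute pairwise, and their sum $D$ satisfies $D^2=f$. We get matrix factorizations
\[
\cdots\xrightarrow{D}P_1\xrightarrow{D}P_0\xrightarrow{D}P_{-1}\xrightarrow{D}\cdots .
\]
For even $N$ the $P_s$ are alternately $S\otimes\Lambda^{\rm even}$ and $S\otimes\Lambda^{\rm odd}$, in either order. For odd $N$ each $P_s$ is $S\otimes\Lambda$. Grade them so that $D$ has degree zero. We call $K={\rm coker}(P_1\to P_0)$ a \emph{spinor module}. All its generators have the same total degree $g$, the \emph{height} of $K$.

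The syzygy $K\langle s\rangle={\rm coker}(P_{s+1}\to P_s)$ has height $g+s$, and $K\langle2\rangle=K(-\deg f)$. The dual $K^\vee$ is a spinor module of height $1-g$. Denote by $\eta_K$ the class of the extension
\begin{equation}\label{eq:eta}
0\to K\langle1\rangle\xrightarrow{D}P_0/fP_0\to K\to0 .
\end{equation}
On $X_n$ the spinor modules are the modules $K(g,m)$, $g,m\in\Z$, given by
\begin{equation}\label{eq:Kgm}
P_s=\bigoplus_{j\equiv g+m+s\ (2)}\Lambda^j\otimes S\Big(-\frac{g+s-m+j}2,\,-\frac{g+s+m-j}2\Big).
\end{equation}
Here $g$ is the height, and $K(g,m)\langle s\rangle=K(g+s,m)$.

\begin{theorem}[\cite{BEH}, \cite{Kn}, \cite{Sol}]\label{th:knorrer}
Every MCM module over $R$ is a direct sum of a free module and spinor modules. For spinor modules $K,K'$, the space $\underline{\Hom}_R(K,K')$ of maps modulo those factoring through a free module is $k$ if $K\simeq K'$, and is zero otherwise.
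\end{theorem}

Let us recall how this form of the statement arises. Kn\"orrer periodicity holds in all characteristics \cite{Sol}. It identifies the stable category of MCM modules over the completion of $R$ with that over $k[[x,y]]/(xy)$ or $k[z]/(z^2)$. That category is semisimple, and its simple objects are the completed spinor modules. The full stable Hom modules over $R$ are graded and of finite length, so completion does not change them. This gives the second assertion. It also shows that $\bigoplus_K\underline{\Hom}_R(K,M)\otimes K\to M$ is a stable isomorphism, which gives the first.

Consequently, for $i\geq1$ the group $\Ext^i_R(K,K')$ vanishes unless $K'\simeq K\langle i\rangle$. In that case it is one-dimensional, spanned by the Yoneda product $\eta_{K\langle i-1\rangle}\cdots\eta_K$. We also recall from \cite{Eis} that a matrix factorization with cokernel $M$ is the sum of trivial factorizations $(1,f)$, $(f,1)$ and the factorizations of the spinor summands of $M$. We will apply this to $M=\Phi^e_\lambda R$ and its factorization $(\Phi^e_\lambda(f),\Phi^e_\lambda(f^{q-1}))$.

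\subsection{Jordan blocks}\label{ss:jordan}
A graded $k[T]/(T^q)$-module is a sum of shifted blocks $\delta_\ell=k[T]/(T^\ell)$. A block is \emph{short} if $\ell<q$, and free otherwise. Its \emph{centre} is the mean of the degrees of its generator and its socle. On tensor products $T$ acts as $T\otimes1+1\otimes T$. A tensor product with a free factor is free.

For $q=p$ we use the Clebsch--Gordan rule. If $1\leq a,b,\ell<p$, then $\delta_\ell$ occurs in $\delta_a\otimes\delta_b$ if and only if
\begin{equation}\label{eq:CG}
a+b+\ell\ \text{ is odd},\qquad a+b+\ell<2p,\qquad |a-b|<\ell<a+b,
\end{equation}
and its centre is then the sum of the centres of the factors. This is the decomposition of a tensor product of two restricted simple ${\bf SL}_2$-modules \cite[Lemma 1.3]{DH}, with $T$ a root vector. Condition \eqref{eq:CG} is symmetric in $a,b,\ell$, and it always holds for $\ell=|a-b|+1$.

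\subsection{Differential operators}\label{ss:diff}
For $\lambda\in\Z_p^r$ let $\lambda_e\in[0,q)^r$ be its residue modulo $q=p^e$, and put $\D^{(e)}_\lambda=\End_{\Oo_X^q}(\Oo(\lambda_e))$. Write $\lambda_{e+1}=\lambda_e+q\nu$. Tensoring with $\F^{e*}\Oo(\nu)$ does not change $\Oo_X^q$-linear endomorphisms, so $\D^{(e)}_\lambda\subset\D^{(e+1)}_\lambda$. The union is $\D_\lambda$. For integral $\lambda$ it is the sheaf of differential operators on $\Oo(\lambda)$, see \cite{Haa}. We have
\begin{equation}\label{eq:limit}
\HH^i(X,\D_\lambda)=\varinjlim_e\Ext^i_X(\F^e_*\Oo(\lambda_e),\F^e_*\Oo(\lambda_e)).
\end{equation}
The transition map is the one induced by the exact functor $\F_*(-\otimes\Oo(\nu))$. Indeed, both extend to morphisms of $\delta$-functors in the second argument, and they agree for $i=0$.

For $a\in\Z_p$ the sequence $p^e-a_e$ is positive and nondecreasing. Hence
\begin{equation}\label{eq:neg}
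p^e-a_e\to\infty\quad\text{unless $a$ is a negative integer.}
\end{equation}

\section{Direct images of line bundles}

We bound the heights of the spinor summands of $\Phi^e_\lambda R$. For quadrics these bounds are due to Langer and Achinger.

\begin{lemma}\label{lem:R}
If $\Phi_\nu R$ has a spinor summand of height $g$, then $t_g<|\nu|<t_{g-1}$.
\end{lemma}

\begin{proof}
Let $T$ act on $A=S/\mm^{[p]}$ by $f$. Reduce the factorization of $\Phi_\nu R$ modulo $\mm$. Trivial factorizations become exact, and spinor ones acquire zero differentials. So the minimal generators of degree $w$ of the spinor part of $\Phi_\nu R$ are given by $(\ker f^{p-1}/fA)_{\nu+pw}$. In other words, they correspond to the short blocks of $A$ generated in degree $\nu+pw$.

The short blocks of $k[x,y]/(x^p,y^p)$, with $T=xy$, are $x^j\delta_{p-j}$ and $y^j\delta_{p-j}$ for $0<j<p$. They are centred at total degree $p-1$. For odd $p$ we have $k[z]/(z^p)=\delta_{(p+1)/2}\oplus z\delta_{(p-1)/2}$, with $T=z^2$, and both blocks are centred at $(p-1)/2$. So if $N(p-1)$ is even, Section \ref{ss:jordan} shows that a short block $\delta_\ell$ of $A$ is generated in total degree
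\[
N(p-1)/2-\ell+1=t_{-1}-\ell .
\]
If $p=2$ and $N$ is odd, the short blocks are generated in degrees $n$ and $n+1$, while $t_0=n-\frac12$. In all cases $t_0<|\nu|+pg<t_{-1}$.
\end{proof}

\begin{lemma}\label{lem:K}
Let $K$ be a spinor module of height $g$. If $\Phi_\nu K$ has a spinor summand of height $h$, then $t_h-1<|\nu|-g<t_{h-1}$.
\end{lemma}

\begin{proof}
Put $\tau=|\nu|-g$ and $\bar P_s=P_s/fP_s$. Let $E_h(M)=\bigoplus\underline{\Hom}_R(K',\Phi_\nu M)$, the sum being over the spinor modules $K'$ of height $h$. Its dimension is the number of spinor summands of height $h$ in $\Phi_\nu M$. There are exact sequences
\[
E_{h+s}(\bar P_s)\to E_{h+s}(K\langle s\rangle)\to E_{h+s+1}(K\langle s+1\rangle)\to E_{h+s+1}(\bar P_s).
\]
By Lemma \ref{lem:R}, $E_j(\bar P_s)=0$ unless $t_j<\tau-s<t_{j-1}$.

If $\tau\geq t_{h-1}$, the left term vanishes for all $s\geq0$. Then $E_h(K)$ embeds in $E_{h+s}(K\langle s\rangle)$ for $s\geq 0$. If $\tau\leq t_h-1$, the right term vanishes for all $s<0$. Then $E_h(K)$ is a quotient of $E_{h+s}(K\langle s\rangle)$ for $s\leq0$. Now take $s=2pj$. By \eqref{eq:rules}, $E_{h+s}(K\langle s\rangle)\simeq E_{h+2(p-1)j}(K)$, which is zero for $|j|\gg0$. So $E_h(K)=0$ in both cases.
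\end{proof}

\begin{theorem}\label{th:heights}
If $\Phi^e_\lambda R$ has a spinor summand of height $h$, then $t_h<|\nu^+|$ and $|\nu^-|<t_{h-1}$.
\end{theorem}

\begin{proof}
We prove the first inequality by induction on $e$. The case $e=1$ is Lemma \ref{lem:R}. For $e\geq2$ write $\lambda=\lambda'+q'\nu^+$, so that $\lambda'\in[0,q')^r$. Then $\Phi^e_\lambda R=\Phi_{\nu^+}M$ with $M=\Phi^{e-1}_{\lambda'}R$.

The module $M$ lives in degrees $\geq0$, so its free summands $R(-w)$ have $|w|\geq0$. By induction, a spinor summand of $M$ of height $g$ satisfies $t_g<r(p-1)\leq t_0$, so $g\geq1$. Apply Lemmas \ref{lem:R} and \ref{lem:K} to these summands. They give $t_h<|\nu^+|-|w|$ and $t_h<|\nu^+|-g+1$ respectively. Either one implies $t_h<|\nu^+|$.

Now apply this to the dual module \eqref{eq:dual}. Dualizing replaces $h$ by $1-h$ and $\nu^+$ by $(p-1)\iota-\nu^-$. We get $|\nu^-|<2\kappa(p-1)-t_{1-h}=t_{h-1}$.
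\end{proof}

\section{Cohomology of the endomorphism sheaves}

Line bundles on $X_n$ can have intermediate cohomology, so Ext groups over $R$ and over $X$ differ in general. For our modules they agree, by a weight argument familiar from geometric invariant theory (compare \cite{HL}).

\begin{lemma}\label{lem:ext}
Let $M=\Phi^e_\lambda R$. The natural map
\[
\Ext^i_R(M,M)\to\HH^i(X,\End(\F^e_*\Oo(\lambda)))
\]
is an isomorphism for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:rules} we may assume $\lambda\in[0,q)^r$. Let $Z\subset{\rm Spec}\,R$ be $V(x)\cup V(y)$ for $X_n$, and the vertex for $\Q_d$. Its complement is a $\mathbb G_m^r$-torsor over $X$. So we must show that $\RHom_R(M,{\rm R}\Gamma_ZM)=0$. By Mayer--Vietoris it suffices to show that $\RHom_R(M,\HH^j_{\mathfrak a}(M))=0$ for all $j$, where $\mathfrak a=\mm$ or, on $X_n$, also $\mathfrak a=(x)$ or $(y)$.

From $0\to S(-\deg f)\to S\to R\to0$ we see that every degree occurring in $\HH^j_{\mathfrak a}(R)$ has a negative coordinate. That coordinate is at most $1-n$ on $X_n$, and at most $-d$ on $\Q_d$. Since $\lambda\geq0$, every degree occurring in $\HH^j_{\mathfrak a}(M)=\Phi^e_\lambda\HH^j_{\mathfrak a}(R)$ also has a negative coordinate. But $M$ lives in degrees $\geq0$, so it has a free resolution with all generators in degrees $\geq0$. The terms of this resolution admit no nonzero maps to $\HH^j_{\mathfrak a}(M)$.
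\end{proof}

Write $[M:K]$ for the multiplicity of $K$ as a summand of $M$. By Theorem \ref{th:knorrer},
\begin{equation}\label{eq:dim}
\dim\HH^i(X,\End(\F^e_*\Oo(\lambda)))=\sum_K\,[M:K]\,[M:K\langle i\rangle],\qquad i\geq1 .
\end{equation}

\begin{corollary}
$\HH^i(X,\End(\F^e_*\Oo(\lambda)))=0$ for $i>\mu_e(\lambda)$.
\end{corollary}

\begin{proof}
If a module $K$ of height $g$ contributes to \eqref{eq:dim}, Theorem \ref{th:heights} gives
\begin{equation}\label{eq:walls}
|\nu^-|<t_{g+i-1}\leq t_g<|\nu^+| .
\end{equation}
This exhibits $i$ walls between $|\nu^-|$ and $|\nu^+|$.
\end{proof}

Conversely, if $1\leq i\leq\mu_e(\lambda)$, then \eqref{eq:walls} holds for some $g$. So Theorem \ref{th:1} follows from \eqref{eq:dim} and Theorems \ref{th:Q} and \ref{th:X} below.

\section{Quadrics}

\begin{theorem}\label{th:Q}
Let $X=\Q_d$, and let $g$ and $i\geq1$ satisfy \eqref{eq:walls}. Then there is a spinor module $K$ of height $g$ such that $K$ and $K\langle i\rangle$ are summands of $\Phi^e_\lambda R$.
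\end{theorem}

\begin{proof}
The least integer greater than $t_g$ and the greatest integer less than $t_{g+i-1}$ both lie in $[\nu^-,\nu^+]$. Apply Lemma \ref{lem:free} and the next lemma to these two integers.
\end{proof}

\begin{lemma}[cf. \cite{Lan}, \cite{Ach}]
If $t_g<\nu<t_{g-1}$, every spinor module of height $g$ is a summand of $\Phi_\nu R$.
\end{lemma}

\begin{proof}
We return to the proof of Lemma \ref{lem:R}. We claim that $A$ has a short block generated in each degree strictly between $t_0$ and $t_{-1}$. For $p=2$ and odd $N$ this was seen there. In the other cases we need a block $\delta_\ell$ for each $0<\ell<p$. For even $N$ take $\delta_\ell\otimes\delta_1\otimes\dots\otimes\delta_1$. For odd $N$ take $\delta_a\otimes\delta_1\otimes\dots\otimes\delta_1\otimes\delta_{(p+1)/2}$ with $a=|\ell-\frac{p+1}2|+1$, and use \eqref{eq:CG}.

Thus some spinor module of height $g$ occurs. For odd $N$ there is only one. For even $N$ there are two, and they are exchanged by the automorphism $x_1\leftrightarrow y_1$, which commutes with $\F$.
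\end{proof}

\section{Partial flag varieties}

In this section $X=X_n$. To get a nonzero term in \eqref{eq:dim} we need two summands $K(g,m)$ and $K(g+i,m)$ with the same $m$. We first show how to detect $m$.

\begin{lemma}\label{lem:detect}
Let $T$ act on $C=S/(y_1^q,\dots,y_n^q)$ by $f$. Let $w=(w_1,w_2)\in\Z^2$ and $m=w_2-w_1$.
\begin{enumerate}
\item If $C$ has a short block generated in degree $\lambda+qw$, then $K(|w|,m)$ is a summand of $\Phi^e_\lambda R$.
\item If $C$ has a short block with socle in degree $\lambda+qw-(1,1)$, then $K(|w|-1,m)$ is a summand of $\Phi^e_\lambda R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduce the factorization of $\Phi^e_\lambda R$ modulo $(y)$. We obtain $\Phi^e_\lambda$ of the periodic complex on $C$ with differentials $f$ and $f^{q-1}$, whose terms in positions $1$ and $0$ are $C(-1,-1)$ and $C$. The hypothesis gives homology of degree $w$, in position $s=0$ in case (1) and $s=1$ in case (2).

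Trivial factorizations become exact modulo $(y)$. The factorization \eqref{eq:Kgm} becomes a sum of Koszul complexes on $x_1,\dots,x_n$, so its homology is spanned by the generators $\Lambda^0\subset P_s$. Their degrees $w$ satisfy $|w|=g+s$ and $w_2-w_1=m$.
\end{proof}

\begin{lemma}\label{lem:occur}
Let $\nu=(a,b)$ satisfy $t_g<|\nu|<t_{g-1}$, and let $m\in\Z$. Put
\[
\ell=t_{g-1}-|\nu|,\qquad\sigma=n(p-1)+a-b-pm,\qquad
c=\begin{cases}\ell-1,&g+m\text{ even},\\ p-1-\ell,&g+m\text{ odd}.\end{cases}
\]
Put $c'=c$ for even $n$ and $c'=p-2-c$ for odd $n$. Then $\sigma\equiv c\pmod 2$, and $K(g,m)$ is a summand of $\Phi_\nu R$ provided that
\begin{equation}\label{eq:range}
c\leq\sigma\leq n(p-2)-c' .
\end{equation}
In particular, it is a summand if $p-2\leq\sigma\leq(n-1)(p-2)$.
\end{lemma}

\begin{proof}
Note that $0\leq c,c'\leq p-2$. Since $\ell=n(p-1)+1-pg-a-b$, we have
\begin{equation}\label{eq:ends}
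\begin{aligned}
(\sigma-c)/2&=a+p(g-m)/2&&\text{if $g+m$ is even},\\
(\sigma+c)/2&=a-1+p(g-m+1)/2&&\text{if $g+m$ is odd}.
\end{aligned}
\end{equation}
This proves the congruence.

Next we find $c_1,\dots,c_n\in[0,p-2]$ with sum $\sigma$ such that $\delta_{c+1}$ occurs in $\bigotimes_i\delta_{c_i+1}$. For odd $n$ take $c_1=c$. For even $n$ take $(c_1,c_2)=(c+j,j)$ with $0\leq j\leq p-2-c$. Take the remaining $c_i$ in equal pairs. By \eqref{eq:CG} each such pair contributes a block $\delta_1$, so $\delta_{c+1}$ occurs. These choices give every sum of the parity of $c$ in the range \eqref{eq:range}.

For $q=p$, the module $C$ of Lemma \ref{lem:detect} has the summand $\bigotimes_iy_i^{p-1-c_i}\delta_{c_i+1}$. On this summand the $y$-degree exceeds the $x$-degree by $n(p-1)-\sigma=b-a+pm$. Its block $\delta_{c+1}$ is centred at $x$-degree $\sigma/2$, so the generator and the socle of that block have $x$-degrees $(\sigma-c)/2$ and $(\sigma+c)/2$. By \eqref{eq:ends}, Lemma \ref{lem:detect} applies and yields $K(g,m)$.
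\end{proof}

\begin{theorem}\label{th:X}
Let $g$ and $i\geq1$ satisfy \eqref{eq:walls}. Then for some $m$ both $K(g,m)$ and $K(g+i,m)$ are summands of $\Phi^e_\lambda R$.
\end{theorem}

\begin{proof}
Let $B=\{\nu\in\Z^2:\nu^-\leq\nu\leq\nu^+\}$. By Lemma \ref{lem:free} it is enough to find each of the two modules in some $\Phi_\nu R$ with $\nu\in B$. If a coordinate of $\lambda$ has residue $u\in[0,q')$ modulo $q'$, the corresponding side of $B$ has length
\begin{equation}\label{eq:side}
\big\lfloor\big((n-1)(q'-1)-u\big)/q'\big\rfloor .
\end{equation}
So the two side lengths are at most $n-2$ and differ by at most one. By \eqref{eq:walls} their sum is at least $p(i-1)+2$. In particular, both are positive.

Suppose first that $p$ is odd and $i=1$. Choose $\nu$ with $|\nu|=t_g+1$ such that $\nu$ and $\nu-(1,1)$ lie in $B$. Apply Lemma \ref{lem:occur} to $\nu$ with height $g$, and to $\nu-(1,1)$ with height $g+1$. The values of $\ell$ are $p-1$ and $1$. So for each $m$ the two points have the same $\sigma$ and the same $c\in\{0,p-2\}$. By parity, $c=0$ exactly when $\sigma$ is even. The set $\{0,2,\dots,2p-4\}\cup\{p-2\}$ meets every residue class modulo $p$, so we can choose $m$ with $\sigma$ in this set. Then \eqref{eq:range} holds, since $n\geq3$.

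In the remaining cases, join $\nu^-$ to $\nu^+$ by a path that raises the two coordinates alternately by one. Along this path the difference $a-b$ of the coordinates takes two consecutive values. Let $\nu'$ and $\nu''$ be the points of the path with $|\nu'|=t_g+1$ and $|\nu''|=t_{g+i-1}-1$. Lemma \ref{lem:occur} applies to them with heights $g$ and $g+i$.

If $p=2$, then $a-b\equiv n\pmod2$ at both points. So $a-b$ is the same at both, and one value of $m$ gives $\sigma=0$ for both.

If $p$ is odd and $i\geq2$, then $2(n-2)\geq p+2$, so $n\geq5$. The interval $[p-2,(n-1)(p-2)]$ then contains at least $3p-5\geq p+1$ integers. The two values of $\sigma$ differ by at most one, so one value of $m$ puts both in this interval.
\end{proof}

This completes the proof of Theorem \ref{th:1}.

\begin{corollary}
The sheaf $\End(\F^e_*\Oo_{X_n})$ has no higher cohomology if and only if $e=1$ or $n=3$. If $n\geq4$ and $p^{e-1}\geq n-1$, its top nonzero cohomology is in degree
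\[
1+\lfloor(n-2)/p\rfloor+\lfloor(n-4)/p\rfloor.
\]
\end{corollary}

\begin{proof}
Let $e\geq2$. If $q'\geq n-1$, the interval \eqref{eq:interval} is $[4-n,n-2]$. Otherwise $p\leq n-2$, and the interval contains $p$ because its left end is at most $2$.
\end{proof}

\section{The full sheaf of differential operators}

By Lemma \ref{lem:ext}, the limit \eqref{eq:limit} can be computed with Ext groups over $R$, the transition maps being induced by the functors $\Phi_\nu$. We need to know what these functors do to the classes $\eta_K$. Note that $\kappa\in\Z_p$ unless $p=2$ and $N$ is odd.

\begin{lemma}\label{lem:survive}
Let $K$ be a spinor module of height $g$, and let $\nu\in\Z^r$ and $e\geq1$. Then $\Phi^e_\nu\eta_K\neq0$ if and only if $\kappa\in\Z_p$ and $g\equiv\kappa+|\nu|\pmod{q\Z_p}$.
\end{lemma}

\begin{proof}
Let $p=2$ and let $N$ be odd. The operator $\partial_z$ is linear over $\F(S)$, commutes with $f$, and satisfies $\partial_zD=D\partial_z+1$. So it induces a retraction $P_0/fP_0\to K\langle1\rangle$ that splits \eqref{eq:eta} after $\Phi^e_\nu$ is applied. From now on let $\kappa\in\Z_p$. The walls are then integers.

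\emph{Necessity.} Decompose $\Phi_\nu K$ and $\Phi_\nu(K\langle1\rangle)$ into indecomposables. Every nonzero component of $\Phi_\nu\eta_K$ is a multiple of some $\eta_{K'}$. If $K'$ has height $h$, then Lemma \ref{lem:K} for $K$ and for $K\langle1\rangle$ gives $t_h-1<|\nu|-g<t_h+1$. Hence $|\nu|-g=t_h$, that is,
\[
g-\kappa-|\nu|=p(h-\kappa).
\]
Iterating with \eqref{eq:rules}, we see that $\Phi^e_\nu\eta_K\neq0$ forces $g-\kappa-|\nu|=q(h-\kappa)$ for some integer $h$.

\emph{Sufficiency.} A split injection stays injective modulo $\mm$. So it is enough to find $v\in P_1/\mm^{[q]}P_1$, homogeneous of degree congruent to $\nu$ modulo $q$, with $Dv=0$ and $v\notin{\rm im}\,D$.

On the factor $k[x_i,y_i]/(x_i^q,y_i^q)\otimes\Lambda(\xi_i)$, the operator $D_i$ breaks the monomial basis into strings. For $0\leq j<q$, the monomial $y_i^j$ starts a string of odd length $2(q-j)-1$. The monomial $x_i^{q-1}\xi_i$ is a string of length one. Choose $u$, $D'$, $D''$ and $\ell$ as follows.
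\begin{itemize}
\item For even $N$, take $0\leq j<q$ and $u=(y_1y_2)^j(y_3\cdots y_n)^{q-1}$. If $P_1=S\otimes\Lambda^{\rm odd}$, replace $y_3^{q-1}$ by $x_3^{q-1}\xi_3$. Put $(D',D'')=(D_1,D_2)$ and $\ell=2(q-j)-1$.
\item For odd $N$, take $u=y_1^{(q-1)/2}(y_2\cdots y_n)^{q-1}$. Put $(D',D'')=(D_0,D_1)$ and $\ell=q$.
\end{itemize}
The vectors $u_{a,b}=(D')^a(D'')^bu$, $0\leq a,b<\ell$, are signed monomials forming a product of full strings. Hence they span a direct summand of the $k[D]$-module $(S/\mm^{[q]})\otimes\Lambda$. On it,
\[
Du_{a,b}=u_{a+1,b}+(-1)^au_{a,b+1},\qquad u_{\ell,b}=u_{a,\ell}=0 .
\]
Put $\epsilon_a=(-1)^{a(a-1)/2}$ and $v=\sum_{a=0}^{\ell-1}\epsilon_au_{a,\ell-1-a}$. Then $Dv=0$. Consider the functional sending $u_{a,\ell-1-a}$ to $(-1)^a\epsilon_a$ and all other monomials to zero. It vanishes on ${\rm im}\,D$. Its value on $v$ is $\sum_a(-1)^a=1$, because $\ell$ is odd. So $v\notin{\rm im}\,D$.

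The element $v$ is homogeneous in $P_1/\mm^{[q]}P_1$. Its total degree is
\[
g+1+N(q-1)/2\equiv g-\kappa\equiv|\nu|\pmod{q\Z_p}.
\]
This suffices for $\Q_d$. On $X_n$ the $x$-degree of $v$ is a constant minus $j$, so a suitable $j$ gives $\deg v\equiv\nu \pmod q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Put $M_e=\Phi^e_{\lambda_e}R$.

(1) For $i\geq2$ the group $\Ext^i_R(M_e,M_e)$ is spanned by products containing a factor $\eta_{K\langle1\rangle}\eta_K$. The congruence of Lemma \ref{lem:survive} cannot hold for two consecutive heights. So every transition map in \eqref{eq:limit} is zero.

(2) Write $\lambda=\lambda_e+q\nu$ with $\nu\in\Z_p^r$. The group $\Ext^1_R(M_e,M_e)$ is spanned by classes $\eta_K$ attached to pairs of summands $K$, $K\langle1\rangle$. By Lemma \ref{lem:survive}, such a class is nonzero in the limit if and only if $K$ has height $\kappa+|\nu|$. If $\kappa\notin\Z_p$, this never happens, and also $|\lambda|+\kappa\notin\Z$. If $\kappa\in\Z_p$, then $(q-1)\kappa\in\Z$, and the identity
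\[
q(\kappa+|\nu|)=(|\lambda|+\kappa)-|\lambda_e|+(q-1)\kappa
\]
shows that $\kappa+|\nu|$ is an integer exactly when $|\lambda|+\kappa$ is. So $\HH^1(X,\D_\lambda)=0$ when $|\lambda|+\kappa\notin\Z$.

Suppose now that $|\lambda|+\kappa\in\Z$, so that $|\lambda|$ is rational. Put $g=\kappa+|\nu|$, and let $\nu^\pm$ be attached to $\lambda_e$. By Theorems \ref{th:Q} and \ref{th:X}, the limit is nonzero as soon as $|\nu^-|<t_g<|\nu^+|$ for one value of $e$. We have $t_g=(|\lambda_e|-|\lambda|)/q'-\kappa$. With $\lambda^*=-\lambda-\iota$, this gives
\[
q'(|\nu^+|-t_g)=\kappa q'-|\lambda_{e-1}|+|\lambda|,\qquad
q'(t_g-|\nu^-|)=\kappa q'-|\lambda^*_{e-1}|+|\lambda^*| .
\]
If $X\neq X_3$, then $\kappa>r$, and both expressions tend to $+\infty$ with $e$. If $X=X_3$, then $\kappa=r=2$. By \eqref{eq:neg}, both still tend to $+\infty$, unless both coordinates of $\lambda$ or both coordinates of $\lambda^*$ are negative integers. These exceptions are the weights $(a,b)\in\Z^2$ with $(a+1)(b+1)\geq0$. For such a weight and large $e$, the interval \eqref{eq:interval} is $\{1\}$, $\{-1\}$ or empty. Then $\HH^1(X,\D_\lambda)=0$ by Theorem \ref{th:1}.

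(3) The vanishing of $\HH^1(X,\D_\lambda)$ is clearly necessary. Suppose that a coordinate of $\lambda$ is a negative integer $a$. On $\Q_d$, the $\D_\lambda$-module $\Oo(a)$ has no sections. On $X_n$, say $\lambda=(a,b)$. Over the open set $U=\{y_n\neq0\}$ the sheaf $\D_\lambda$ acts on $\Oo(a,0)$. The direct image of $\Oo(a,0)|_U$ to $X$ is a nonzero $\D_\lambda$-module without sections. In both cases $X$ is not $\D_\lambda$-affine.

Suppose that no coordinate of $\lambda$ is a negative integer. Adapting an argument of \cite{Haa}, we show that every quasicoherent $\D_\lambda$-module is a quotient of a free one. It is enough to treat $\D_\lambda\otimes\Oo(-w)$ for $w\geq0$. By \eqref{eq:neg} we can choose $e$ with $\chi=\lambda_e+w\in[0,q)^r$. Put $\Ee=\F^e_*\Oo(\lambda_e)$ and $\Gg=\F^e_*\Oo(\chi)$.

We claim that $\Gg^\vee$ is globally generated. Write $X={\bf G}/{\bf P}$ with ${\bf G}$ simply connected, and let $\pi\colon{\bf G}/{\bf B}\to X$ be the projection. Let $\rho$ be the sum of the fundamental weights. Since $\pi$ is smooth, $\pi^*\Gg$ is a subbundle of $\F^e_*\pi^*\Oo(\chi)$. Since $(q-1)\rho-\chi$ is dominant, $\pi^*\Oo(\chi)$ is a subbundle of a sum of copies of $\Ll_{(q-1)\rho}$. The bundle $\F^e_*\Ll_{(q-1)\rho}$ is trivial by \cite{And}, \cite{Hab}. Hence $\pi^*\Gg^\vee$ is globally generated, and the claim follows from $\pi_*\Oo=\Oo$.

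The $\D^{(e)}_\lambda$-module $\D_\lambda^{(e)}\otimes\Oo(-w)$ corresponds under $\F^e_*$ to the $\End(\Ee)$-module $\Ee\otimes\Gg^\vee$. By the claim, this is a quotient of a sum of copies of $\Ee$. By Lemma \ref{lem:free}, $\Oo_X$ is a summand of $\Ee$, so $\Ee$ is a quotient of $\End(\Ee)$. Extending scalars to $\D_\lambda$, we see that $\D_\lambda\otimes\Oo(-w)$ is a quotient of a free module.

If moreover $\HH^1(X,\D_\lambda)=0$, then free modules are acyclic by (1). Every module has a left resolution by free ones, and cohomology vanishes above $\dim X$. So every module is acyclic.
\end{proof}

\section{Derived equivalences}

A vector bundle $\Ee$ is \emph{tilting} if $\Ext^i(\Ee,\Ee)=0$ for $i>0$ and $\Ee$ generates ${\rm D}^b(X)$ as a thick subcategory. The functor $\RHom(\Ee,-)$ then identifies ${\rm D}^b(X)$ with the bounded derived category of finite modules over ${\rm End}(\Ee)$. In this section $X=X_n$, and $\mathcal K_m$ is the sheaf associated with $K(n-1,m)$.

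\begin{lemma}\label{lem:gen}
The line bundles $\Oo(-i,-j)$, $0\leq i,j\leq n-2$, together with $\mathcal K_1,\dots,\mathcal K_{n-1}$ generate ${\rm D}^b(X_n)$.
\end{lemma}

\begin{proof}
Let $\pi\colon X_n\to\Pp=\Pp^{n-1}$ be the first projection, a $\Pp^{n-2}$-bundle. By \cite{Orl} it suffices to generate $\pi^*{\rm D}^b(\Pp)\otimes\Oo(0,-u)$ for $0\leq u\leq n-2$. The line bundles generate $\pi^*\mathcal A\otimes\Oo(0,-u)$ for these $u$, where
\[
\mathcal A=\langle\Oo(2-n),\dots,\Oo\rangle=\{E\in{\rm D}^b(\Pp):{\rm R}\Gamma(E(-1))=0\}.
\]
Since ${\rm D}^b(\Pp)/\mathcal A\simeq{\rm D}^b(k)$, any object outside $\mathcal A$ generates ${\rm D}^b(\Pp)$ together with $\mathcal A$.

Regard \eqref{eq:Kgm} as a complex of bundles on $X_n$, and filter it by the $y$-degree $u$ of the generators. The graded pieces are twisted Koszul complexes pulled back from $\Pp$, so they are exact. Hence $\mathcal K_m$ has a filtration with quotients
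\[
\pi^*\big(\Omega_\Pp^{j-1}(m-u)\big)\otimes\Oo(0,-u),\qquad j=n-1+m-2u,\quad 1\leq j\leq n .
\]
For $1\leq m\leq n-1$, all these $u$ lie in $[0,n-2]$. This gives $j-n\leq m-u-1\leq j-1$. By Bott's formula on $\Pp$, which holds in every characteristic, $\Omega_\Pp^{j-1}(m-u)$ then lies in $\mathcal A$ if and only if $u\neq m-1$. The value $u=m-1$ does occur, with $j=n+1-m$. So $\mathcal K_m$ supplies the missing generator for $u=m-1$.
\end{proof}

\begin{lemma}\label{lem:alcove}
Let $-1\leq a,b\leq p-n+1$ and $2-n\leq a+b\leq p-n$. For $1\leq m\leq n-1$, the module $K(n-1,m)$ is a summand of $\Phi_{(a,b)}R$, except possibly when $(a,m)=(-1,n-1)$ or $(b,m)=(-1,1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:occur} with $g=n-1$. One computes
\[
\sigma-c=\begin{cases}2a+p(n-1-m),&n-m\text{ odd},\\ p(n-m)-2(b+n-1),&n-m\text{ even}.\end{cases}
\]
This is nonnegative unless $(a,m)=(-1,n-1)$. The substitution $(a,b,m)\mapsto(b,a,n-m)$ exchanges the two inequalities in \eqref{eq:range}, which takes care of the other one.
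\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
We may assume $0\leq a,b<q$. Put $\Ee=\F^e_*\Oo(a,b)$, and let $B$ be the box with corners $\nu^-$ and $\nu^+$. By Theorem \ref{th:1} we may assume $\mu_e(a,b)=0$. We must show that $\Ee$ generates exactly when $a,b\leq q-n+1$ and $a+b+n-1\neq q$.

\emph{Necessity.} If $a>q-n+1$, then $\Oo(a-q,b)$ has no cohomology on the fibres of the second projection. So $\RHom(\Oo(1,0),\Ee)=0$, and $\Ee$ does not generate. The case $b>q-n+1$ is symmetric.

If $a+b+n-1=q$, the two other corners of $B$ both have coordinate sum $p-n+1=t_{n-2}$. Since $\mu_e(a,b)=0$, the box $B$ is a single point on this wall. By Theorem \ref{th:heights} and Lemma \ref{lem:free}, $\Ee$ is then a sum of line bundles $\Oo(-i,-j)$ with $0\leq i,j\leq n-2$. Again $\RHom(\Oo(1,0),\Ee)=0$.

\emph{Sufficiency.} Replacing $(a,b)$ by $(q-n+1-a,\,q-n+1-b)$ preserves the hypotheses. It replaces $\Ee$ by a twist of $\Ee^\vee$, and $B$ by $(p-n+1,p-n+1)-B$. The wall $p-n+1$ does not lie strictly between $|\nu^-|$ and $|\nu^+|$. So we may assume that $\nu^+=(\alpha,\beta)$ satisfies $\alpha+\beta\leq p-n+1$. Note that $\alpha,\beta\geq0$.

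By Lemma \ref{lem:free}, all the line bundles of Lemma \ref{lem:gen} are summands of $\Ee$. It remains to show that $\mathcal K_1,\dots,\mathcal K_{n-1}$ are summands too. We apply Lemma \ref{lem:alcove} to points of $B$. If $\alpha+\beta\leq p-n$, the point $(\alpha,\beta)$ gives them all. So let $\alpha+\beta=p-n+1$.

If both sides of $B$ have positive length, use $(\alpha-1,\beta)$ for $m\leq n-2$ and $(\alpha,\beta-1)$ for $m=n-1$. By \eqref{eq:side}, a side has length zero exactly when $e=1$, or when $n=3$ and the corresponding coordinate is $-1$ modulo $q'$. If both sides had length zero, we would get $a+b+n-1=q$, which is excluded.

By symmetry, the remaining case is $n=3$, $e\geq2$, $b\equiv-1$ and $a\not\equiv-1\pmod{q'}$. The point $(\alpha-1,\beta)\in B$ gives $\mathcal K_1$, and it gives $\mathcal K_2$ unless $\alpha=0$. If $\alpha=0$, then $a\leq q'-2$ and $b=q-q'-1$. The module $C$ of Lemma \ref{lem:detect} has the summand
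\[
y_1^{q-q'+1}\delta_{q'-1}\otimes y_2^{q-a-1}\delta_{a+1}\otimes y_3^{q-1}\delta_1 .
\]
It is killed by $f^{q'}$, so all its blocks are short. Its quotient by $f$ is nonzero in the $x$-degrees $0,\dots,a$. So it has a block generated in degree $(a,b+2q)$, and Lemma \ref{lem:detect} gives the summand $K(2,2)$.
\end{proof}

\end{document}
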